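# Analytic Limits on the Input Scale of the Sub-GUT MSSM in Light of LZ and LHCb Data

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive analytic limits on the scale $M_{\rm in}$ at which the soft supersymmetry-breaking parameters of the sub-GUT MSSM are universal. A likelihood analysis over finite parameter ranges found a mild preference for $M_{\rm in}\sim10^5$ to $10^9$ GeV, driven by a deficit in ${\rm BR}(B_s\to\mu^+\mu^-)$. Working at leading order, we bound the sparticle contribution to this deficit in closed form for all $m_0$, $A_0$ and $m_{1/2}$, provided the Higgsino is light. The bound follows from an optimal inequality on stop mixing imposed by electroweak symmetry breaking. For Higgsino dark matter obeying the LZ limit, it falls by a factor of about 40 between $M_{\rm in}=10^5$ and $10^{16}$ GeV. We also show that, for any lightest sparticle, the required sign of $A_t$ is incompatible with the customary vacuum stability condition unless $M_{\rm in}$ exceeds about 190 times the stop mass. For 5 TeV stops, $M_A\ge2$ TeV and an effective $\tan\beta\le50$, a deficit of the size fitted previously therefore confines the Higgsino solution to $10^6\lesssim M_{\rm in}\lesssim10^8$ GeV. No such upper limit holds for Bino dark matter.

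## 1. Introduction

In sub-GUT versions of the minimal supersymmetric Standard Model (MSSM), the parameters $m_{1/2}$, $m_0$ and $A_0$ are universal at a scale $M_{\rm in}$ below the unification scale [1]. Mirage mediation is one motivation for this possibility [2].

The global fit of Costa et al. [3] favoured $M_{\rm in}\sim10^5$ to $10^9$ GeV over the GUT scale by $\Delta\chi^2\sim3$. The preference arose because a positive value of $\mu A_t$ lowers ${\rm BR}(B_s\to\mu^+\mu^-)$. Three of the four best-fit points had a Higgsino as the lightest supersymmetric particle (LSP). That fit sampled $m_0,m_{1/2}\lesssim6$ TeV, and all three Higgsino points lie at the edge of the $m_{1/2}$ range. It therefore left open what happens at larger masses, towards which direct searches are pushing the gauginos [4,5]. Later sub-GUT studies examined selected parameter planes [6].

Several of the ingredients needed to answer this question are known. The condition for a small Higgs soft mass at an arbitrary input scale was studied in [7], for moderate $\tan\beta$. The Higgs penguin was compared for weak-scale and GUT-scale mediation in [8], and given for general minimal flavour violation in [9]. Feng and Matchev showed that the focus point does not depend on the bottom Yukawa coupling [10], and we use their approximation together with the spurion method [11]. To our knowledge, no bound on the penguin as a function of $M_{\rm in}$ has been derived.

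We find that electroweak symmetry breaking supplies such a bound whenever $\mu$ is small compared with $m_{1/2}$, and that vacuum stability supplies a lower limit on $M_{\rm in}$. Neither requires a scan. Both are necessary conditions, so further constraints such as the Higgs mass can only remove points.

Section 2 collects the constraints and Section 3 solves the renormalization-group equations (RGEs). The limits are derived in Section 4 and compared with the best fits of [3] in Section 5. Section 6 contains our conclusions.

## 2. Experimental and Astrophysical Constraints

### 2.1 Flavour Constraints

At large $\tan\beta$, the ratio of ${\rm BR}(B_s\to\mu^+\mu^-)$ to its Standard Model value is $R=(1-\mathcal A)^2+\mathcal A^2$. The sparticle contribution to $\mathcal A$ is [9,12]

$$
\mathcal A_{\rm SUSY}=\frac{\pi m_{B_s}^2\,t_{\rm eff}^3}{\alpha_2Y_0M_A^2}\,\epsilon_{\rm FC}=87\,\Omega\,\epsilon_{\rm FC},\qquad
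\Omega\equiv\Big(\frac{t_{\rm eff}}{50}\Big)^3\Big(\frac{2\ {\rm TeV}}{M_A}\Big)^2 . \tag{1}
$$

Here $Y_0=0.96$, and $t_{\rm eff}^3$ is $\tan^3\beta$ divided by the usual threshold factors $(1+\epsilon_b\tan\beta)(1+\epsilon_0\tan\beta)(1+\epsilon_\ell\tan\beta)$. Ditau searches reach $M_A\sim2$ TeV at the largest $\tan\beta$ [13], so we take $\Omega\le1$ as a reference case, while keeping $\Omega$ explicit.

Let the left-handed squark mass matrix have the entry $(m_Q^2)_{23}=-V_{ts}^*V_{tb}\,\Delta$ in the down-quark mass basis. Then Eqs. (21), (23) and (25) of [9], with the accompanying Wino term, become

$$
\begin{aligned}
16\pi^2\epsilon_{\rm FC}={}&y_t^2\,\mu A_t\,f(\mu^2,m_{Q_3}^2,m_{U_3}^2)
+\tfrac83g_3^2\,\mu M_3\Delta\,f(M_3^2,m_{D_3}^2,m_{Q_3}^2,m_{Q_1}^2)\\
&-\tfrac32g_2^2\,\mu M_2\Delta\,f(\mu^2,M_2^2,m_{Q_3}^2,m_{Q_1}^2),
\end{aligned}\tag{2}
$$

where $f(a_1,\dots,a_n)=\int_0^\infty z\,dz/\prod_i(z+a_i)$. The small Bino terms have the same sign as the Wino term.

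LHCb now finds ${\rm BR}=(3.25^{+0.26\,+0.13}_{-0.25\,-0.12})\times10^{-9}$, against a prediction of $(3.66\pm0.14)\times10^{-9}$ [14], so that $R=0.89\pm0.09$. The charged-Higgs loop also contributes to $\mathcal A$ [15], by about 0.05 for $\tan\beta=50$ and $M_A=2$ TeV. At fixed $\tan\beta$ and $M_A$ this term carries no information on $M_{\rm in}$, and we do not include it in $\mathcal A_{\rm SUSY}$.

### 2.2 Dark Matter Constraints

A Higgsino LSP has the observed thermal density for $\mu\simeq1.1$ TeV. For $\mu>0$, its tree-level coupling to the light Higgs boson [5] gives

$$
\sigma^{\rm SI}_p\ge\frac{m_N^4f_N^2M_Z^4}{\pi v^4m_h^4}\left(\frac{c_W^2}{M_2-\mu}+\frac{s_W^2}{M_1-\mu}\right)^2
\ge6.2\times10^{-46}\,{\rm cm}^2\left(\frac{\rm TeV}{\bar M-\mu}\right)^2 . \tag{3}
$$

Here $v=246$ GeV and $\bar M=c_W^2M_2+s_W^2M_1$, and the second step uses convexity. We take $f_N=0.29$, the lower end of the range in [16]. Heavy-Higgs exchange interferes constructively for $\mu>0$ [17], and squark exchange is negligible.

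The LZ limit at this mass is about $3.3\times10^{-47}\,{\rm cm}^2$ [4,5], which implies

$$
\bar M\ge5.4\ {\rm TeV}. \tag{4}
$$

### 2.3 Vacuum Stability

The customary condition against deeper charge- or colour-breaking minima [18], applied at the input scale, is

$$
A_0^2\le3\,(3m_0^2+\mu_{\rm in}^2),\qquad \mu_{\rm in}\equiv\mu(M_{\rm in}). \tag{5}
$$

This is a tree-level criterion, and points that violate it may have long-lived vacua. We use it only where stated.

## 3. Analysis Framework

### 3.1 Model Parameters

We take real parameters, with $M\equiv m_{1/2}>0$ and $\mu>0$, and define $x=\mu/M$. The stop mixing is $A_t-\mu\cot\beta$, so our $A_0$ has the opposite sign to that of [3].

We use one-loop RGEs and impose tree-level electroweak symmetry breaking at the stop mass scale $Q$, neglecting $M_Z/\mu$. The running variable is $s=\ln(M_{\rm in}/Q')/8\pi^2$, which equals $T$ at $Q'=Q$. Couplings without an argument are evaluated at $Q$. With $Y_f=y_f^2$,

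$$
\frac{dY_t}{ds}=Y_t\,(G-6Y_t-Y_b),\qquad G=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2 .
$$

The gaugino masses are $M_a=k_aM$, where $k_a=1-b_ag_a^2T$ and $b_a=(33/5,1,-3)$. The gauge contribution to $A_t$ is $-TGM$. That to a scalar mass squared is $K_iM^2$, with $K_i=2T\sum_aC_a^ig_a^2(1+k_a)$ and $C_a^i$ the quadratic Casimirs. Thus

$$
\begin{aligned}
m_{H_u}^2&=m_0^2+K_HM^2-3I_t, & m_{H_d}^2&=m_0^2+K_HM^2-3I_b,\\
m_{U_3}^2&=m_0^2+K_UM^2-2I_t, & m_{D_3}^2&=m_0^2+K_DM^2-2I_b,\\
m_{Q_3}^2&=m_{Q_1}^2-I_t-I_b, & m_{Q_1}^2&=m_0^2+K_QM^2 ,
\end{aligned}\tag{6}
$$

where $I_t=\int_0^TY_t\,(m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2+A_t^2)\,ds$, and similarly for $I_b$.

We keep $Y_b$ to all orders. Following [10], we neglect $Y_\tau$ and the hypercharge difference between the top and bottom Yukawa RGEs. These terms reach the top sector only through $Y_b$. For example, expanding in $T$, they change the coefficient of $m_0^2$ in $I_t$ by the relative amount

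$$
-Y_b\left[\tfrac1{15}g_1^2T^2-\tfrac1{24}Y_\tau(G-G_\tau)T^3\right],
$$

where $G_\tau$ is the gauge term for the $\tau$. Each of these two terms is below 0.3% up to $10^{16}$ GeV.

### 3.2 Solution of the RGEs

The solution depends on a single integral over gauge couplings,

$$
F=\int_0^Tdz\,(1+3g_3^2z)^{-16/9}\,(1-g_2^2z)^3\,(1-\tfrac{33}5g_1^2z)^{13/99}. \tag{7}
$$

We define

$$
u=Y_tF,\qquad\rho=1-(6Y_t+Y_b)F,\qquad q=\frac TF-1,\qquad \ell=TG-q,\qquad\sigma=TG(1+q)-q^2,
$$

and $\bar A=A_0-qM$. We assume $\rho>0$, which holds comfortably up to the GUT scale for $Y_b\lesssim Y_t$. The result is

$$
A_t=\rho\bar A-\ell M,\qquad I_t=u\,(3m_0^2+\sigma M^2+\rho\bar A^2),\qquad\Delta=I_t . \tag{8}
$$

Solutions of this type are long known for small $Y_b$ [2,19]. We give the derivation because we need large $Y_b$ and the flavour-changing entry.

The soft terms are the $\theta$-components of the wave-function superfields $Z_i$ [11]. Write $Z_i=z_i\mathcal Z_i$, where $z_i$ contains the boundary conditions and the gauge running, and $\mathcal Z_i=1$ at $s=0$. The right-hand sides of the equations for the $\mathcal Z_i$ then depend explicitly on $s$ only through the common factor

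$$
\mathcal E=(z_Qz_Uz_H)^{-1}=E\,\big[1+a(\theta^2+\bar\theta^2)+(3m_0^2+KM^2+a^2)\,\theta^2\bar\theta^2\big].
$$

Here $E(s)=\exp\int_0^sG$, $a(s)=A_0-\Lambda M$, $\Lambda(s)=sG(s)$, and $K(s)=K_Q+K_U+K_H=2sG+s^2G'$.

Each $\mathcal Z_i$ is therefore a function of the single superfield

$$
\xi=\int_0^T\mathcal E\,ds=E(T)F\,\big[1+\langle a\rangle(\theta^2+\bar\theta^2)+P\,\theta^2\bar\theta^2\big],\qquad P=3m_0^2+\langle KM^2+a^2\rangle,
$$

where $\langle\cdot\rangle$ is the average over $s$ with weight $E$.

The identities $(sE)'=E(1+\Lambda)$ and $(s^2GE)'=E(K+\Lambda^2)$ give $\langle\Lambda\rangle=q$ and $\langle K+\Lambda^2\rangle=TG(1+q)$. Hence $\langle a\rangle=\bar A$ and $P=3m_0^2+\sigma M^2+\bar A^2$. Since $\Lambda$ increases from zero and $K>0$, the quantities $q$, $\ell$ and $\sigma$ are all positive.

Let $\gamma_i$ be the Yukawa part of the anomalous dimension, so that $d\ln\mathcal Z_i/d\xi=\gamma_i/E$. Let $\dot\gamma_i$ be its $s$-derivative with the gauge terms omitted. Expanding in $\theta$ gives

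$$
A_t=a-F\bar A\,(6Y_t+Y_b),\qquad m_i^2=m_0^2+K_iM^2-FP\,\gamma_i-F^2\bar A^2\,\dot\gamma_i . \tag{9}
$$

Inserting $\gamma_{H_u}=3Y_t$ and $\dot\gamma_{H_u}=-3Y_t(6Y_t+Y_b)$ yields the first two relations in (8).

Equation (9) also holds for flavour matrices. To see this, write $\mathcal Z=N^\dagger N$ with $\dot N=\gamma N/2$. Then $\dot{\mathcal Z}=N^\dagger\gamma N$ and $\ddot{\mathcal Z}-\dot{\mathcal Z}\mathcal Z^{-1}\dot{\mathcal Z}=N^\dagger\dot\gamma N$, which are the two combinations entering $m^2$.

With $h_{u,d}=y_{u,d}^\dagger y_{u,d}$, we have $\gamma_Q=h_u+h_d$ and

$$
\dot\gamma_Q=-3({\rm tr}\,h_u+h_u)h_u-3({\rm tr}\,h_d+h_d)h_d-\{h_u,h_d\}.
$$

Keeping only third-generation eigenvalues, $(\gamma_Q)_{23}=Y_tV_{ts}^*V_{tb}$ and $(\dot\gamma_Q)_{23}=-(6Y_t+Y_b)(\gamma_Q)_{23}$. This is the same ratio as for $H_u$, which proves $\Delta=I_t$.

### 3.3 Electroweak Symmetry Breaking

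The vacuum conditions give $m_{H_d}^2>m_{H_u}^2$ and

$$
-m_{H_u}^2=\bar\mu^2\equiv\mu^2-M_A^2\cos^2\beta\le\mu^2 .
$$

The first implies $I_b<I_t$. The neglected $\tau$ Yukawa term lowers $m_{H_d}^2$, and would strengthen this inequality.

Since $K_D\le K_U,K_Q$, the three masses $m_{Q_3}^2$, $m_{U_3}^2$ and $m_{D_3}^2$ are all at least

$$
m^2\equiv m_0^2+K_DM^2-2I_t=\tfrac13m_0^2+(K_D-\tfrac23K_H)M^2-\tfrac23\bar\mu^2 . \tag{10}
$$

The mass $m$ differs from $m_{U_3}$ only by a small hypercharge term. Combining (6) and (8), we also obtain

$$
\alpha\,m_0^2+\bar\mu^2=3u\rho\bar A^2+\delta M^2,\qquad\alpha=1-9u,\qquad\delta=3u\sigma-K_H . \tag{11}
$$

## 4. Results

### 4.1 Stop Mixing

Define

$$
\lambda=\frac{3u}{1-6u},\qquad D=\delta+\alpha\,(3K_D-2K_H)-(1+2\alpha)\,x^2 .
$$

If $\alpha$ and $D$ are positive, then **for all $m_0$, $A_0$ and $\tan\beta$**,

$$
\frac{A_t\,m_{1/2}}{m^2}\le C_H\equiv\frac{3\alpha}{2\left[\lambda\ell+\sqrt{\lambda^2\ell^2+\lambda D}\right]} . \tag{12}
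$$

To prove this, eliminate $m_0^2$ between (10) and (11), and use $\bar\mu^2\le\mu^2$:

$$
3\alpha m^2\ge\frac{3u}{\rho}\,(A_t+\ell M)^2+DM^2\ge\lambda A_t^2+2\lambda\ell A_tM+(\lambda\ell^2+D)M^2 .
$$

The second step uses $\rho\le1-6u$. Applying the arithmetic–geometric mean inequality to the first and last terms gives (12).

The constant is optimal. For $\tan\beta\gg1$ and $Y_b\ll Y_t$, equality holds at $A_t^2=(\ell^2+D/\lambda)M^2$. There (11) gives $\alpha m_0^2>(D+\delta-x^2)M^2$, which is positive in every row of Table 1 below. For any other $Y_b$, the optimal constant follows on replacing $\lambda$ by $3u/\rho$.

The physical origin of the bound is simple. A large $A_t$ drives $m_{H_u}^2$ negative, so a small $\mu$ requires a compensating $m_0$, which makes the stops heavy. The compensation becomes less efficient as $M_{\rm in}$ grows, because $\alpha$ decreases towards the focus point.

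### 4.2 The Higgs Penguin

Suppose in addition that $\nu^2\equiv K_D-K_H-x^2>0$. Then

$$
\epsilon_{\rm FC}\le\frac{Y_tC_H+C_g}{16\pi^2}\,\frac{\mu}{m_{1/2}},\qquad C_g=\frac{0.135\,g_3^2}{\nu}. \tag{13}
$$

We bound the terms of (2) in turn.

- *Higgsino term.* We have $f(\mu^2,m_{Q_3}^2,m_{U_3}^2)\le f(0,m^2,m^2)=1/m^2$. By (12), this term is at most $Y_tC_Hx$.

- *Wino and Bino terms.* These are negative, since (8) gives $\Delta=I_t>0$.

- *Gluino term.* Using $z+M_3^2\ge2M_3\sqrt z$ and setting $z=k^2$,

$$
M_3\,f(M_3^2,m_{D_3}^2,m_{Q_3}^2,m_{Q_1}^2)\le\int_0^\infty\!\frac{k^2\,dk}{(k^2+m^2)^2(k^2+m_{Q_1}^2)}=\frac{\pi}{4m(m+m_{Q_1})^2}\le\frac{\pi}{16\,m^2m_{Q_1}} .
$$

To complete the gluino bound, set $n^2=m^2-I_t$. By (6), $n^2=(K_D-K_H)M^2-\bar\mu^2\ge\nu^2M^2$ and $m_{Q_1}^2\ge n^2+3I_t$. With $y=I_t/n^2$,

$$
\frac{I_t}{m^2m_{Q_1}}\le\frac1n\,\frac{y}{(1+y)\sqrt{1+3y}}<\frac{0.256}{\nu M},
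$$

the maximum being at $y=(3+\sqrt{33})/6$. Since $\frac83\cdot\frac\pi{16}\cdot0.256<0.135$, the gluino term is at most $C_gx$. This proves (13).

### 4.3 Vacuum Stability and the Lower Limit on $M_{\rm in}$

For numerical values we use the representative couplings

$$
g_1^2=0.22,\qquad g_2^2=0.40,\qquad g_3^2=0.96,\qquad Y_t=0.60
$$

at $Q=5$ TeV. They give $G=6.51$, $K_H=1.332\,T-0.336\,T^2$ and $K_D=5.179\,T+7.330\,T^2$.

For $\tan\beta\gg1$ and **any LSP**, a point with $A_t>0$ that satisfies (5) must have

$$
Y_tF>u_*\equiv\frac{2-\sqrt2}{18},\qquad\text{that is,}\qquad M_{\rm in}>186\,Q . \tag{14}
$$

Suppose instead that $u\le u_*$, which corresponds to $T\le0.0662$. By (8), $A_t>0$ implies $0<\bar A<A_0$. Then (5) and (11), with $\bar\mu=\mu$, give

$$
\mu^2\le(27u\rho-\alpha)\,m_0^2+\delta M^2+9u\rho\,\mu_{\rm in}^2 . \tag{15}
$$

The three terms are bounded as follows.

- We have $27u\rho-\alpha\le-(162u^2-36u+1)$. This is non-positive because $u_*$ is the smaller root of the quadratic.
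- Since $\sigma\le T^2G/F$, we have $\delta\le3Y_tGT^2-K_H$, which is negative for $T<0.11$.
- We have $9u\rho<0.24$. For Yukawa couplings below unity, the RGE for $\mu$ gives $\mu_{\rm in}^2\le e^{7T}\mu^2<1.6\,\mu^2$.

Thus (15) requires $\mu^2<0.4\,\mu^2$, a contradiction. The threshold $u_*$ is approached for $M,\mu\ll m_0$ and small $Y_b$.

### 4.4 Results for $M_{\rm in}$

For Higgsino dark matter, (4) gives

$$
x\le x_{\max}=0.204\,(1-0.642\,T).
$$

Both $C_H$ and $C_g$ increase with $x$, so evaluating (13) at $x_{\max}$ bounds every such point. In this way we obtain $\mathcal A_{\rm SUSY}\le\Omega\,\mathcal A_{\max}$, with $\mathcal A_{\max}$ given in Table 1. The entries require only Simpson's rule for (7) and arithmetic.

| $M_{\rm in}$ [GeV] | $T$ | $F$ | $\ell$ | $D$ | $\nu^2$ | $C_H$ | $C_g$ | $10^3\epsilon_{\rm FC}^{\max}$ | $\mathcal A_{\max}$ |
|---|---|---|---|---|---|---|---|---|---|
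| $10^5$ | 0.0379 | 0.0337 | 0.122 | 0.288 | 0.117 | 8.20 | 0.378 | 6.7 | 0.58 |
| $10^6$ | 0.0671 | 0.0548 | 0.213 | 0.548 | 0.255 | 3.68 | 0.257 | 3.0 | 0.27 |
| $10^7$ | 0.0963 | 0.0727 | 0.302 | 0.769 | 0.405 | 2.14 | 0.204 | 1.8 | 0.16 |
| $10^8$ | 0.1254 | 0.0879 | 0.390 | 0.957 | 0.568 | 1.38 | 0.172 | 1.2 | 0.104 |
| $10^9$ | 0.1546 | 0.1010 | 0.475 | 1.118 | 0.744 | 0.95 | 0.150 | 0.84 | 0.073 |
| $10^{12}$ | 0.2421 | 0.1305 | 0.721 | 1.478 | 1.351 | 0.37 | 0.112 | 0.37 | 0.032 |
| $10^{16}$ | 0.3587 | 0.1551 | 1.023 | 1.783 | 2.342 | 0.13 | 0.085 | 0.16 | 0.014 |

*Table 1. Upper limits on the Higgs penguin for Higgsino dark matter obeying the LZ constraint, with $Q=5$ TeV. They hold for all $m_0$, $A_0$ and $m_{1/2}$. In every row $\alpha=1-5.4F$ is positive.*

As shown in Section 5, the Higgsino solution of [3] has $\mathcal A_{\rm SUSY}\simeq0.1$, which by itself gives $R=0.82$. We see from Table 1 that, for $\Omega\le1$, this is impossible for $M_{\rm in}\gtrsim1.3\times10^8$ GeV.

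Between $10^5$ GeV and the threshold (14), condition (5) forces $A_t\le0$. Only the gluino term is then positive, and it gives $\mathcal A_{\rm SUSY}\lesssim0.04\,\Omega$. We do not consider $M_{\rm in}<10^5$ GeV, where the logarithm is too small for a leading-order treatment.

Hence Higgsino dark matter with $\mathcal A_{\rm SUSY}\ge0.1$, $\Omega\le1$ and condition (5) requires

$$
\boxed{\;9\times10^5\ {\rm GeV}\;\lesssim\;M_{\rm in}\;\lesssim\;1.3\times10^8\ {\rm GeV}\;}\tag{16}
$$

for $Q=5$ TeV. Both edges scale approximately with $Q$.

Only the lower edge uses (5), and only the upper edge depends on $\Omega$. The upper edge moves to about $3\times10^6$ GeV for $\Omega=0.5$, and to about $6\times10^9$ GeV for $t_{\rm eff}=60$ and $M_A=2$ TeV.

At the GUT scale, sparticle loops can lower $R$ by at most $2\Omega\mathcal A_{\max}\simeq0.03\,\Omega$. For $\Omega=1$ this is a third of the present uncertainty.

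### 4.5 Searches for Dark Matter Scattering

The bound can also be read as a lower limit on the scattering cross section. For $x\le x_{\max}$, (13) gives $\mathcal A_{\rm SUSY}\le\Omega\mathcal A_{\max}\,x/x_{\max}$, where $x/x_{\max}=5.4\ {\rm TeV}/\bar M$. Inserting this in (3), a positive $\mathcal A_{\rm SUSY}$ implies

$$
\sigma_p^{\rm SI}\ge2.1\times10^{-47}\,{\rm cm}^2\left(\frac{\mathcal A_{\rm SUSY}}{\Omega\,\mathcal A_{\max}(M_{\rm in})}\right)^2 . \tag{17}
$$

Throughout the window (16), this gives $\sigma_p^{\rm SI}\gtrsim3\times10^{-48}\,{\rm cm}^2$. The expectation of a sizeable cross section in [3] was conditional on the range of $m_{1/2}$ sampled, whereas (17) assumes no upper limit on $m_{1/2}$.

Loop corrections can reduce the cross section [20]. A reduction by a factor of 2 would relax $x_{\max}$ by about 30%.

### 4.6 A Bino LSP

The assumption of small $\mu/m_{1/2}$ cannot be dropped. Take $M_{\rm in}=10^{16}$ GeV, $M\ll m_0$, $\mu=m_0/2$, $\tan\beta\gg1$ and $Y_b\le Y_t$, so that the lightest neutralino is a Bino.

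Equation (11) then has a solution with $A_t\ge0.717\,m_0$ and $A_0<2.1\,m_0$, which satisfies (5). It has $m_{U_3}^2=m_0^2/6$ and $m_{Q_3}^2\le7m_0^2/12$. The gaugino terms in (2) vanish as $M/m_0\to0$. Since $f(\frac14,\frac7{12},\frac16)=1.61$, we obtain

$$
\epsilon_{\rm FC}>2.1\times10^{-3},
$$

which is 13 times the Higgsino limit at the same scale.

A large positive penguin is therefore possible with GUT-scale universality and $\mu>0$. The sign of $A_t$ alone does not select a low $M_{\rm in}$, but its size in the presence of a light Higgsino does. We have not imposed the Higgs mass or the relic density on this example.

## 5. Comparison with the Best-Fit Points

As a check, consider the best fit of [3] with 13-TeV data and without $(g-2)_\mu$. In our convention it has

$$
(m_0,\,m_{1/2},\,A_0)=(3.55,\,6.56,\,14.4)\ {\rm TeV},\qquad M_{\rm in}=1.6\times10^5\ {\rm GeV},
$$

with $\tan\beta=45$, $\mu\simeq1.06$ TeV and $M_A=2.22$ TeV. Taking $Q=3.8$ TeV and $Y_b=0.3$, we find $F=0.0410$ and the following results.

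- Equation (8) gives $3I_t=14.9\ {\rm TeV}^2$, within 10% of the $16.4\ {\rm TeV}^2$ required by electroweak symmetry breaking.
- Equation (10) gives $m=3.6$ TeV, compared with the published lighter stop mass of 3.43 TeV.
- We obtain $A_t=10.2$ TeV and $A_tM/m^2=5.2$, compared with $C_H=5.8$. The numerical fit thus reached 90% of the bound (12).
- With the published stop masses, (2) gives $\epsilon_{\rm FC}\simeq2.5\times10^{-3}$. Since $\Omega\simeq0.5$, this corresponds to $\mathcal A_{\rm SUSY}\simeq0.1$.

All three Higgsino best fits of [3] have $M_{\rm in}<6\times10^5$ GeV and $A_0/m_0$ between 4.1 and 5.4. They violate (5), as expected from (14).

Our inequalities are exact within the approximations of Section 3.1. We have not computed two-loop running or threshold corrections, which this comparison suggests are of order 10% at low $M_{\rm in}$.

The most sensitive input is $Y_t$. Raising it to 0.65 changes (14) to $M_{\rm in}>115\,Q$ and lowers $\mathcal A_{\max}$ at $10^8$ GeV by about 3%. The last row of Table 1 is the least accurate, because the same change lowers $\alpha$ from 0.16 to 0.09.

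## 6. Summary and Perspectives

We have obtained two leading-order limits on the sub-GUT MSSM that do not depend on scan ranges. For a light Higgsino, electroweak symmetry breaking gives the optimal stop-mixing inequality (12), and hence the bound (13) on the Higgs penguin. For any LSP, a positive $A_t$ and the usual stability condition give the lower limit (14) on $M_{\rm in}$.

Together with the LZ result, these limits turn the mild preference for $M_{\rm in}\sim10^5$ to $10^9$ GeV found in [3] into a necessary condition on the Higgsino solution, $10^6\lesssim M_{\rm in}\lesssim10^8$ GeV, under the assumptions stated with (16). They also tie any sparticle-induced deficit in $B_s\to\mu^+\mu^-$ to a minimum scattering cross section.

This is not a new global fit. We have not determined which points in the window reproduce the Higgs mass, and the upper edge does not apply to a Bino LSP. Moreover, the current LHCb measurement does not require any sparticle contribution. If a deficit beyond the charged-Higgs term is established, Table 1 converts it into an upper limit on $M_{\rm in}$ for Higgsino dark matter. Each improvement in direct detection will lower that limit.
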